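\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Norm-attaining tensors need not be dense]{An elementary proof that norm-attaining tensors need not be dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, Jung, Rold\'an, and Rueda Zoca found subspaces $X$ of $c_0$ and $Y$ of Read's space such that the norm-attaining tensors are not dense in $X\pten Y^*$. Their argument rests on the existence of a subspace of $c_0$ without the approximation property. We give a short elementary proof of their theorem in which the approximation property plays no role. In fact, a single explicit finite-codimensional subspace of $c_0$ works together with every smooth second factor of dimension at least two, over the real or the complex field. As a consequence, norm-attaining nuclear operators need not be dense either.
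\end{abstract}

\maketitle

\section{Introduction}

By the Bishop--Phelps theorem \cite{BP}, every functional on a Banach space is a limit of functionals which attain their norms. J.~Lindenstrauss \cite{L} showed that the corresponding statement for operators is false, and M.~Mart\'in \cite{M} showed that it fails even for compact operators. S.~Dantas, M.~Jung, \'O.~Rold\'an, and A.~Rueda Zoca \cite{DJRR} carried the problem over to projective tensor products, where one asks whether the infimum defining the norm is a minimum. They obtained denseness for the classical spaces, and more positive results have appeared since (see \cite{DGJR,GGR,HKMR}). They also proved that there is no general Bishop--Phelps theorem in this setting \cite[Theorem~5.1]{DJRR}:
\begin{quote}
\emph{For suitable subspaces $X$ of $c_0$ and $Y$ of Read's space $\mathcal R$, the norm-attaining tensors fail to be dense in $X\pten Y^*$.}
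\end{quote}

Their proof starts from a subspace of $c_0$ which fails the approximation property, and so it depends on the deep constructions of P.~Enflo and A.~M.~Davie (see \cite[Theorem~2.d.6]{LT}). The principle of local reflexivity, a comparison of operator topologies, and a separation argument then show that the finite-rank operators do not norm $X\pten Y^*$. We know of no other proof; it is this example that is quoted in the recent papers \cite{ADGJR,HKMR}.

Our aim is to prove the theorem without any of these tools. The idea is as follows. If the coordinate functionals are linearly independent on $X\subseteq c_0$ and the second factor is smooth, then in an optimal representation $z=\sum_n\lambda_nx_n\otimes y_n$ all the vectors $x_n$ attain their norms at \emph{one common coordinate}. We build $X$ so that this forces the projections of the $x_n$ onto a certain plane to lie close to a single line. Then $z$ cannot be close to a tensor which uses both directions of that plane.

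Let us indicate what we borrow. As in \cite[Theorem~3.1]{DJRR}, we test an optimal representation against a norming bilinear form. The perturbation step in Lemma~\ref{lem:common} is Lindenstrauss's argument \cite[Proposition~4]{L}, in the version for subspaces of $c_0$ given in \cite[Lemma~2]{M}. These two ingredients are combined in \cite[Section~5]{DJRR} and in \cite[Theorem~3.1]{RZ} to show that the norming operator has finite rank. Functionals which are independent modulo the finitely supported ones were used to obstruct norm-attainment in \cite{KLMW}. What we add is the common coordinate and the space which exploits it.

The paper is arranged as follows. Section~\ref{sec:back} fixes the notation. Section~\ref{sec:main} contains the whole proof. In Section~\ref{sec:cons} we derive some consequences, among them an answer to the question on nuclear operators raised in \cite[Question~6.2]{DJRR}. We close with two open questions.

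\section{Background and Notation}\label{sec:back}

\subsection{Basic Notation}
All spaces are Banach spaces over $\K=\mathbb R$ or $\mathbb C$, and subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, $x(i)$ for the $i$th coordinate of a sequence $x$, and $e_i$ for the unit vectors. The Euclidean space $\K^2$ is denoted by $\ell_2^2$, with inner product $\langle\cdot,\cdot\rangle$ linear in the first variable.

A space $Z$ is \emph{smooth} if for each $y\in S_Z$ there is only one $y^*\in B_{Z^*}$ with $y^*(y)=1$. This is clearly the case when $Z^*$ is strictly convex. Read's space $\mathcal R$ \cite{R} is a renorming of $c_0$ whose bidual is strictly convex \cite[Theorem~4]{KLM}. If $Y$ is a subspace of $\mathcal R$, then $Y^{**}$ embeds isometrically in $\mathcal R^{**}$, so $Y^*$ is smooth. (For two-dimensional $Y$, which is enough for the theorem quoted above, only the strict convexity of $\mathcal R$ itself is needed.)

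\subsection{Tensor Products and Norm-attainment}
We use two standard facts on the projective tensor product (see \cite[Chapter~2]{Ryan}). First, $(X\pten Z)^*$ is isometrically the space of bounded bilinear forms on $X\times Z$, through $B(x\otimes y)=B(x,y)$. Second, each $g\in X^*$ induces a bounded operator from $X\pten Z$ into $Z$ which sends $x\otimes y$ to $g(x)y$.

A non-zero $z\in X\pten Z$ \emph{attains its projective norm} if it can be written as a finite or countable sum
\begin{equation}\label{eq:rep}
z=\sum_n\lambda_n\,x_n\otimes y_n,\qquad x_n\in S_X,\quad y_n\in S_Z,\quad \lambda_n>0,\quad \sum_n\lambda_n=\|z\|_\pi .
\end{equation}
This is \cite[Definition~2.1]{DJRR} after discarding null terms and normalizing. These tensors, together with $0$, form the set $\NA_\pi(X\pten Z)$.

\section{There is an open set of tensors which do not attain their norms}\label{sec:main}

The following result contains \cite[Theorem~5.1]{DJRR}.

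\begin{theorem}\label{thm:main}
There is a finite-codimensional subspace $X$ of $c_0$ such that $\NA_\pi(X\pten Z)$ is not dense in $X\pten Z$ whenever $Z$ is smooth and $\dim Z\geq2$. In particular, $\NA_\pi(X\pten Y^*)$ is not dense in $X\pten Y^*$ whenever $Y$ is a subspace of $\mathcal R$ with $\dim Y\geq 2$.
\end{theorem}

We need one lemma, which provides the common coordinate.

\begin{lemma}\label{lem:common}
Let $m\in\N$ and let $X$ be a subspace of $c_0$ such that
\begin{equation}\label{eq:indep}
\alpha(1)=\dots=\alpha(m)=0\quad\text{for every finitely supported }\alpha\in X^\perp\subseteq\ell_1 .
\end{equation}
Put $E=X\cap\operatorname{span}\{e_1,\dots,e_m\}$, let $Z$ be smooth, and let $z_0\in E\otimes Z$. If $z\in X\pten Z$ is as in \eqref{eq:rep} and $\|z-z_0\|_\pi<\|z\|_\pi$, then there is $j\leq m$ such that $|x_n(j)|=1$ for every $n$.
\end{lemma}

\begin{proof}
Take a bilinear form $B$ of norm one with $B(z)=\|z\|_\pi$. Then $\sum_n\lambda_nB(x_n,y_n)=\sum_n\lambda_n$, so $B(x_n,y_n)=1$ for every $n$. Moreover, $|B(z_0)|\geq\|z\|_\pi-\|z-z_0\|_\pi>0$, so there is $y\in Z$ such that the functional $f=B(\cdot,y)$ is not identically zero on $E$.

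Fix $n$. The set $A_n=\{i:|x_n(i)|=1\}$ is finite and $\sup_{i\notin A_n}|x_n(i)|<1$. Hence, if $x\in X$ vanishes on $A_n$, there is $t>0$ with $\|x_n\pm tx\|\leq1$. This gives $|1\pm tB(x,y_n)|\leq1$, that is, $B(x,y_n)=0$. Now $B(x_n+tx,\cdot)$ and $B(x_n,\cdot)$ belong to $B_{Z^*}$ and take the value $1$ at $y_n$. By smoothness they coincide, and in particular $f(x)=0$.

Thus $f$ vanishes on the common kernel of the coordinate functionals indexed by $A_n$, so it is a linear combination of them. In other words, $f=\alpha_n|_X$ for some $\alpha_n\in\ell_1$ supported in $A_n$. By \eqref{eq:indep}, the numbers $\alpha_n(1),\dots,\alpha_n(m)$ do not depend on $n$. Since $f|_E\neq0$, one of them, say the $j$th, is not zero. Then $j\in A_n$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The space.} Let $\delta=10^{-3}$. Choose a $\delta$-net $v_1,\dots,v_m$ in the unit sphere of $\ell_2^2$, and choose $h_1,\dots,h_m\in\ell_1=c_0^*$ of norm $\delta$ with pairwise disjoint infinite supports. Let $X\subseteq c_0$ consist of all the sequences
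\[
[u,w]=\bigl(\langle u,v_1\rangle+h_1(w),\ \dots,\ \langle u,v_m\rangle+h_m(w),\ w(1),\ w(2),\ \dots\bigr),
\]
where $u\in\ell_2^2$ and $w\in c_0$. If $x=[u,w]$, then $\|w\|\leq\|x\|$, and so
\[
(1-\delta)\|u\|\leq\max_{j\leq m}|\langle u,v_j\rangle|\leq(1+\delta)\|x\|.
\]
In particular, $\|u\|\leq(1+3\delta)\|x\|$. Hence $(u,w)\mapsto[u,w]$ is an isomorphism onto $X$, and $X$ is closed. It has finite codimension because $c_0=X+\operatorname{span}\{e_1,\dots,e_m\}$. Condition \eqref{eq:indep} holds too: if a finitely supported $\alpha$ annihilates every $[0,w]$, then $\sum_{j\leq m}\alpha(j)h_j$ is finitely supported, which forces $\alpha(1)=\dots=\alpha(m)=0$.

For $j\leq m$, take a unit vector $v_j^\perp$ orthogonal to $v_j$ and define $g_j\in X^*$ by $g_j([u,w])=\langle u,v_j^\perp\rangle$. We claim that
\begin{equation}\label{eq:thin}
|g_j(x)|\leq\tfrac1{10}\qquad\text{whenever } x\in S_X \text{ and } |x(j)|=1 .
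\end{equation}
Indeed, such an $x=[u,w]$ satisfies $|\langle u,v_j\rangle|\geq1-\delta$, and therefore
\[
|g_j(x)|^2=\|u\|^2-|\langle u,v_j\rangle|^2\leq(1+3\delta)^2-(1-\delta)^2=8\delta+8\delta^2<\tfrac1{100}.
\]

\emph{The open set.} Let $Z$ be smooth with $\dim Z\geq 2$. Take $a\in S_Z$, $a^*\in S_{Z^*}$ with $a^*(a)=1$, and $b\in S_Z\cap\ker a^*$. For scalars $s,t$ we have $|s|\leq\|sa+tb\|$, and hence $|t|\leq2\|sa+tb\|$. So $\|sa+tb\|\geq1/3$ whenever $|s|^2+|t|^2=1$. Put
\[
z_0=[e_1,0]\otimes a+[e_2,0]\otimes b .
\]
Then $\|z_0\|_\pi\leq2$ and $z_0\in E\otimes Z$, with $E$ as in Lemma~\ref{lem:common}. Define $T_j\colon X\pten Z\to Z$ by $T_j(x\otimes y)=g_j(x)y$, and consider the open set
\[
U=\Bigl\{z\in X\pten Z:\ \|z-z_0\|_\pi<\|z\|_\pi\ \text{ and }\ \min_{j\leq m}\|T_jz\|>\tfrac1{10}\|z\|_\pi\Bigr\}.
\]
Each vector $T_jz_0=\langle e_1,v_j^\perp\rangle a+\langle e_2,v_j^\perp\rangle b$ has norm at least $1/3>2/10$. Thus $z_0\neq0$ and $z_0\in U$.

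Suppose that some $z\in U$ has a representation \eqref{eq:rep}. By Lemma~\ref{lem:common}, there is $j\leq m$ with $|x_n(j)|=1$ for every $n$. Then \eqref{eq:thin} yields
\[
\|T_jz\|\leq\sum_n\lambda_n|g_j(x_n)|\leq\tfrac1{10}\|z\|_\pi ,
\]
which contradicts $z\in U$. So the non-empty open set $U$ misses $\NA_\pi(X\pten Z)$. The last assertion of the theorem is the case $Z=Y^*$.
\end{proof}

\section{Some consequences for tensors and nuclear operators}\label{sec:cons}

Nothing in this section is needed for Theorem~\ref{thm:main}. The space $X$ built above is isomorphic to $c_0$, whereas both spaces in \cite{DJRR} fail the approximation property. Let us first see that our proof also gives examples of the latter kind.

\begin{remark}
Let $W$ be any infinite-dimensional subspace of $c_0$. Since $W^*$ has uncountable algebraic dimension, there are $h_1,\dots,h_m\in W^*$ of norm $\delta$ which are linearly independent modulo the span of the coordinate functionals. With this choice, $X_W=\{[u,w]:u\in\ell_2^2,\ w\in W\}$ is a subspace of $c_0$ which is isomorphic to $\ell_2^2\oplus W$ and satisfies \eqref{eq:indep}. The proof of \eqref{eq:thin} and the construction of $U$ are unchanged. So, if $Y$ is $W$ with the norm of $\mathcal R$, then $\NA_\pi(X_W\pten Y^*)$ is not dense. When $W$ fails the approximation property, so do $X_W$ and $Y$.
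\end{remark}

The space of nuclear operators $\mathcal N(\ell_2^2,X)$ is isometrically $(\ell_2^2)^*\pten X$ (see \cite[Corollary~4.8]{Ryan}). Under this identification, an operator attains its nuclear norm exactly when the tensor attains its projective norm. Taking $Z=(\ell_2^2)^*$ in Theorem~\ref{thm:main}, we therefore obtain the pair of spaces asked for in \cite[Question~6.2]{DJRR}.

\begin{corollary}
There is a finite-codimensional subspace $X$ of $c_0$ such that the operators which attain their nuclear norms are not dense in $\mathcal N(\ell_2^2,X)$.
\end{corollary}

For the real Euclidean plane, even a hyperplane will do.

\begin{example}\label{ex:hyper}
Let $\K=\mathbb R$ and
\[
X=\Bigl\{x\in c_0:\ x(1)+x(2)+x(3)=\sum_{k\geq4}2^{-k}x(k)\Bigr\}.
\]
Then $\NA_\pi(X\pten\ell_2^2)$ is not dense in $X\pten\ell_2^2$.
\end{example}

\begin{proof}
As $X^\perp$ is spanned by a sequence of infinite support, \eqref{eq:indep} holds with $m=3$. Let $\{i,j,k\}=\{1,2,3\}$ and let $x\in S_X$ satisfy $x(j)=1$. Then $x(i)+x(k)\in[-9/8,-7/8]$, so $x(i),x(k)\in[-1,1/8]$. Hence
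\[
|x(i)|+|x(k)|=\max_{\pm}|x(i)\pm x(k)|\leq 9/8,
\]
and by symmetry the same is true if $x(j)=-1$.

Let $b_1,b_2,b_3\in\ell_2^2$ be the vertices of an equilateral triangle of side $1$ centered at the origin. Put $T_i(x\otimes y)=x(i)y$ and
\[
z_0=(e_2-e_3)\otimes b_1+(e_3-e_1)\otimes b_2+(e_1-e_2)\otimes b_3 .
\]
Then $\|z_0\|_\pi\leq\sqrt3$ and $\|T_iz_0\|=1$ for $i\leq3$. By Lemma~\ref{lem:common}, every norm-attaining $z$ close enough to $z_0$ satisfies $\|T_iz\|+\|T_kz\|\leq\frac98\|z\|_\pi$ for some $i<k\leq3$. If such tensors converged to $z_0$, we would get $2\leq\frac98\sqrt3$, which is false.
\end{proof}

\begin{remark}
The case $Z=\ell_2^2$ shows that the metric $\pi$-property of one factor does not by itself imply denseness. Thus the assumptions on the second factor in \cite[Theorem~4.8]{DJRR} cannot be dropped, and the corollary which closes \cite[Section~4]{DJRR} should be read with one of them in force. On the other hand, the original proof has a by-product which we do not recover, namely a pair of spaces for which the norm-attaining operators are not norming \cite[Corollary~5.6]{DJRR}.
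\end{remark}

\section{Open Questions}

Some condition on $Z$ is necessary in Theorem~\ref{thm:main}, since every element of $X\pten\ell_1^n=\ell_1^n(X)$ attains its projective norm. We do not know the exact condition, even in finite dimensions.

\begin{question}
For which finite-dimensional spaces $Z$ is $\NA_\pi(X\pten Z)$ dense in $X\pten Z$ for every Banach space $X$?
\end{question}

Unlike the proof of Theorem~\ref{thm:main}, that of Example~\ref{ex:hyper} depends on the scalars being real.

\begin{question}
Is there a hyperplane $X$ of the complex space $c_0$ such that $\NA_\pi(X\pten\ell_2^2)$ is not dense in $X\pten\ell_2^2$?
\end{question}

\end{document}
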